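\documentclass[prl,onecolumn,amsmath,amsfonts]{revtex4}

\begin{document}

\title{Chains of split vortices and the Josephson limit of a domain wall\\
in optically coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a rotating, immiscible two-component condensate with an optical coupling, held in two displaced traps. We prove that, for any fixed coupling and a large cloud radius $R$, the ground state is governed by a phase functional in which the domain wall is a Josephson junction with an explicit critical current. A split vortex sits wherever the phase jump across the wall passes through an odd multiple of $\pi$. These vortices enter at angular speeds of order $R^{-2}$, without the factor $\ln R$ required by ordinary vortices. They form a chain whose population grows linearly with the speed, while the two domains remain free of vortices.
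\end{abstract}

\maketitle

A superfluid responds to rotation with quantized vortices and to a weak link with a Josephson current. The two responses meet in a phase-separated condensate whose internal states are optically coupled. Garc\'{\i}a-Ripoll, Sols and P\'erez-Garc\'{\i}a \cite{split} found that its ground state can contain {\it split vortices}. Atoms then circulate through the domain wall, where they change state, and each component has its core in the territory of the other. Their evidence was numerical, supported by a Gaussian ansatz and a qualitative energy argument. It left open the speed at which these vortices enter a large cloud, as well as their number and positions.

Later work described vortex molecules \cite{molecules}, wall profiles with a linear coupling \cite{linear} and phase diagrams under rotation \cite{mason}. The picture of a domain wall as a Josephson junction is not new. It appears in one-dimensional condensates \cite{bresolin} and in a gauged sigma model, where vortices absorbed by the wall become sine-Gordon kinks \cite{nitta}. Functionals like the one obtained below describe superconducting films with a prescribed junction \cite{films}, and rigorous jump conditions are known for such junctions \cite{kachmar}. For condensates, sharp-interface theorems give the surface tension in the absence of optical coupling \cite{sharp}. We know of no proof that Gross-Pitaevskii ground states contain split vortices.

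Here we give such a proof, together with a quantitative theory. The wall energy is larger than the energy of the flow by a factor $R^2$, so it fixes the densities. The optical coupling acts at the next order, where it competes with the flow. A phase slip along the wall therefore has a bounded cost, whereas that of an ordinary vortex grows like $\ln R$. We first determine the density profile, then derive the junction energy, and finally locate and count the zeros of the wavefunctions.

\textit{The model.-} We use the equations of Ref.~\cite{split}, in oscillator units and with symmetric parameters:
\begin{equation}
\mu\psi_j=\left[-\tfrac12\Delta+\tfrac12(x\mp d)^2+\tfrac12y^2-\Omega L_z
+g|\psi_j|^2+\gamma g|\psi_k|^2\right]\psi_j-\lambda\psi_k .
\end{equation}
Here $k=3-j$ and the upper sign refers to $j=1$. We write
\[
\mu=R^2/2,\qquad d=aR,\qquad \Omega=\omega/R^2,\qquad \epsilon=R^{-2},
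\]
and let $R\to\infty$ with $\gamma>1$, $0<a<1$, $\lambda>0$ and $\omega\ge0$ fixed. Measuring lengths in units of $R$ and densities in units of $\mu/g$ gives
\begin{equation}\label{gpe}
-\epsilon^2\Delta\psi_j+2i\epsilon^2\mathbf A\cdot\nabla\psi_j+V_j\psi_j=2\lambda\epsilon\psi_k,
\qquad V_j=|\psi_j|^2+\gamma|\psi_k|^2-p_j,
\end{equation}
with $\mathbf A=\omega(-y,x)$ and $p_j=1-(x\mp a)^2-y^2$.

The Thomas-Fermi density is $\rho=\max(p_1,p_2,0)$. The cloud $D=\{\rho>0\}$ consists of $D_1=D\cap\{x>0\}$, $D_2=D\cap\{x<0\}$ and the wall $\Gamma=\{x=0,\ |y|<Y\}$, where $Y=\sqrt{1-a^2}$. We put $\rho_0(y)=\rho(0,y)$.

Let $f_j=|\psi_j|$, $n=f_1^2+f_2^2$ and $\mathbf J_j=\mathrm{Im}(\bar\psi_j\nabla\psi_j)$. A ground state is a minimizer of
\begin{eqnarray}
E[\psi]&=&\int\Big[\sum_j\left(|\nabla\psi_j|^2-2\mathbf A\cdot\mathbf J_j\right)
+\frac{U}{\epsilon^2}-\frac{4\lambda}{\epsilon}\mathrm{Re}(\bar\psi_1\psi_2)\Big],\\
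U&=&\tfrac12(n-\rho)^2+(\gamma-1)f_1^2f_2^2+\sum_j(\rho-p_j)f_j^2\ \ge0 .\label{U}
\end{eqnarray}
Minimizers exist for $\Omega<1$, and each one also minimizes the energy at its own total atom number. We denote by $\eta=(\eta_1,\eta_2)$ a nonnegative ground state for $\omega=0$, and by $E_*$ its energy.

A flat wall is described by the pair $w=(u,v)$ that minimizes
\begin{equation}\label{wall}
\int\left[|w'|^2+W(w)\right]d\xi,\qquad W=\tfrac12(u^2+v^2-1)^2+(\gamma-1)u^2v^2,
\end{equation}
with $w(-\infty)=(0,1)$ and $w(\infty)=(1,0)$. We use the following known facts \cite{alama,unique}. For $\gamma>1$ the minimum $\sigma$ is attained. The nonnegative minimizer is positive, is unique up to translation, and approaches its limits exponentially. We define
\[
c_\gamma=\int uv\,d\xi .
\]
For $\gamma=3$ one has $u,v=\frac12[1\pm\tanh(\xi/\sqrt2)]$, so that $c_3=1/\sqrt2$.

The limiting problem involves only two real phases $\theta_j$, defined on $D_j$, and their jump $\varphi(y)=\theta_1(0,y)-\theta_2(0,y)$:
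\begin{equation}\label{F}
F[\theta]=\sum_j\int_{D_j}\rho\left(|\nabla\theta_j|^2-2\mathbf A\cdot\nabla\theta_j\right)+\mathcal J,
\qquad
\mathcal J=4\lambda c_\gamma\int_\Gamma\sqrt{\rho_0}\,(1-\cos\varphi)\,dy .
\end{equation}
Its minimizers satisfy $\nabla\cdot[\rho(\nabla\theta_j-\mathbf A)]=0$ in $D_j$, and the current through the wall obeys
\begin{equation}\label{jos}
\rho_0\,(\partial_x\theta_j-A_x)=2\lambda c_\gamma\sqrt{\rho_0}\,\sin\varphi .
\end{equation}
These Neumann data are bounded, so $\theta_j$ is locally H\"older continuous up to $\Gamma$. When $\varphi(y)$ is not an odd multiple of $\pi$, we let $m(y)$ be the integer nearest to $\varphi(y)/2\pi$.

\medskip
\noindent{\bf Theorem 1.} {\it Every sequence of ground states with $\epsilon\to0$ has a subsequence for which, with some minimizer $\theta$ of $F$, the following hold.

(i) $E[\psi]-E_*\to\min F$. In $L^2(\mathbb R^2)$, $f_j^2\to\rho\,1_{D_j}$ and $\mathbf J_j\to\rho\nabla\theta_j\,1_{D_j}$.

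(ii) On any compact subset of $D_1\cup D_2$, neither component vanishes for small $\epsilon$.

(iii) Take $0<\beta\le a$ and almost any $y_1<y_2$ in $(-Y,Y)$ at which $m$ is defined. For small $\epsilon$, both components have winding number $m(y_2)-m(y_1)$ around the rectangle $[-\beta,\beta]\times[y_1,y_2]$.

(iv) Let $z_\epsilon\to z\in\Gamma$ be zeros of $\psi_j$. Within any fixed multiple of $\epsilon$ from $z_\epsilon$, $f_j\to0$ and $f_k^2\to\rho(z)$. If $K^2(\gamma-1)\rho(z)>1$, the maximum of $f_j$ within distance $K\epsilon\ln(1/\epsilon)$ of $z_\epsilon$ stays bounded away from zero.}
\medskip

Thus each upward passage of $\varphi$ through an odd multiple of $\pi$ produces a zero in each component. By (iv) these zeros are split. Each lies many healing lengths inside the opposite species, but at most logarithmically many away from its own.

To count them, let $\mathcal N=\int\rho$ and
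\begin{equation}\label{speeds}
\omega_0=\frac{225\pi\mathcal N}{16Y(15a\mathcal N+8Y^5)},\qquad
\omega_\lambda=\frac{15\sqrt{2\pi\lambda c_\gamma\mathcal N}}{8Y^4}.
\end{equation}

\noindent{\bf Theorem 2.} {\it (a) If $\omega>\omega_\lambda+N\omega_0$ for a positive integer $N$, then for all large $R$ every ground state contains at least $N$ split vortices.

(b) There is an odd function $s(y)$, depending only on $a$, with $s(y)\ge2ay$ for $y>0$ and the following property. For each minimizer of $F$ there is a constant $\alpha$ such that
\[
\varphi=\omega s+\alpha+O(\sqrt\lambda+\lambda)
\]
on compact subintervals of $\Gamma$, uniformly in $\omega$. The net number of split vortices between $y_1$ and $y_2$ is therefore $\omega[s(y_2)-s(y_1)]/2\pi+O(1)$.

(c) Let $\Phi(\omega)=\int_\Gamma\sqrt{\rho_0}\cos(\omega s)\,dy$. As $\lambda\to0$, $\alpha$ tends modulo $2\pi$ to $0$ if $\Phi>0$ and to $\pi$ if $\Phi<0$.

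(d) On any compact subinterval of $\Gamma$, $m$ is constant when $\omega$ is small enough.}
\medskip

By (a) and (d), $\Omega\sim R^{-2}$ is the true scale at which the wall acquires vorticity. The first vortex of a single condensate requires $\Omega\sim R^{-2}\ln R$ \cite{critical}.

In the proofs, $C$ and $c$ are positive constants independent of $\epsilon$, and subsequences are extracted without comment.

\textit{Density profile of the wall.-} For small $\epsilon$ we have $p_j+\epsilon^2|\mathbf A|^2\le2$. Writing Eq.~(\ref{gpe}) in terms of $\nabla-i\mathbf A$ then gives $\frac12\epsilon^2\Delta n\ge n(n-3)$. The maximum principle and elliptic estimates on the scale $\epsilon$ yield
\begin{equation}\label{bounds}
n\le3,\qquad |\nabla\psi|\le C/\epsilon\quad\mbox{on bounded sets}.
\end{equation}

Put $\mathbf b_j=\mathbf J_j/f_j$, with $\mathbf b_j=0$ at zeros. The energy splits exactly as $E[\psi]=E_0[f]+P[\psi]$, where
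\begin{eqnarray}
E_0[f]&=&G[f]-\frac{4\lambda}{\epsilon}\int f_1f_2,\qquad
G[f]=\int\left(|\nabla f|^2+\frac{U}{\epsilon^2}\right),\\
P[\psi]&=&\sum_j\int\left(|\mathbf b_j|^2-2f_j\mathbf A\cdot\mathbf b_j\right)
+\frac{4\lambda}{\epsilon}\int\left[f_1f_2-\mathrm{Re}(\bar\psi_1\psi_2)\right].
\end{eqnarray}
Note that $E_*=\min E_0$. We also need the energy on a horizontal line,
\[
e(y)=\int\left(\epsilon|\partial_xf|^2+U/\epsilon\right)dx .
\]

\noindent{\bf Lemma 1.} {\it Every ground state, including $\eta$, satisfies $\int|\mathbf b_j|^2\le C$, $E_0[f]\le E_*+C$, and}
\begin{equation}\label{lines}
\int\left|e(y)-\sigma\rho_0^{3/2}\right|dy+\epsilon\int|\partial_yf|^2\le C\epsilon^{1/10}.
\end{equation}

{\it Proof.} Consider the trial pair $\varrho\,w(tx/\epsilon)$, with $\varrho=\rho/\sqrt{\rho+\epsilon}$ and $t(y)=(\rho_0+\epsilon^{1/2})^{1/2}$. We have
\[
0\le\rho-\varrho^2\le\epsilon,\quad \varrho^2\le\rho_0+C|x|,\quad
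\int|\nabla\varrho|^2\le C\ln\frac1\epsilon,\quad t\ge\epsilon^{1/4},\quad |t'|\le\frac Ct .
\]
Since $w$ converges exponentially, its $x$ derivative and the potential contribute to $G$, per unit length in $y$, at most
\[
\frac1\epsilon\left[\rho_0t\int|w'|^2+\frac{\rho_0^2}{t}\int W\right]+\frac{C}{t^2}.
\]
Its $y$ derivative contributes at most $C\epsilon t^{-5}$. The terms containing $\nabla\varrho$ contribute at most $C[\epsilon^{-1}\ln(1/\epsilon)]^{1/2}$. Hence $\epsilon E_*\le\sigma\int\rho_0^{3/2}+C\epsilon^{1/4}$.

For $r\ge4$ we have $U\ge r^2n/2$. Together with Eqs.~(\ref{U}) and (\ref{bounds}) this gives
\[
\frac{4\lambda}{\epsilon}\int f_1f_2\le\epsilon^{1/2}G+C\epsilon^{-1/2},\qquad
P\ge\frac12\sum_j\int|\mathbf b_j|^2-C(1+\epsilon^2G).
\]
Because $E[\psi]\le E[\eta]=E_*$, it follows that
\begin{equation}\label{upper}
\epsilon G[f]\le\sigma\int\rho_0^{3/2}dy+C\epsilon^{1/4}.
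\end{equation}
The first two claims now follow from $E_0[f]+P\le E_*\le E_0[f]$.

To obtain Eq.~(\ref{lines}) from Eq.~(\ref{upper}), it suffices to show that $e(y)\ge\sigma\rho_0^{3/2}-C\epsilon^{1/10}$ for $|y|<Y$. We may assume $e(y)\le\sigma$. With $\delta=\epsilon^{2/5}$, there is a point $x_+\in(\delta,2\delta)$ at which $U\le\sigma\epsilon/\delta$. At this point $\rho-p_2\ge4a\delta$, so $f$ is within $C\epsilon^{1/10}$ of $(\sqrt{\rho_0},0)$. Similarly, $f$ is within $C\epsilon^{1/10}$ of $(0,\sqrt{\rho_0})$ at some $x_-\in(-2\delta,-\delta)$.

On $[x_-,x_+]$ drop the last term of $U$ and replace $\rho$ by $\rho_0$. By the Cauchy-Schwarz inequality, this raises the line energy by at most
\[
C\epsilon^{-1}\left(\delta^{3/2}\epsilon^{1/2}+\delta^3\right)\le C\epsilon^{1/10}.
\]
Join the end values linearly to the two constant states over a length $\epsilon$, at a cost $C\epsilon^{1/5}$. After rescaling, the resulting pair is admissible in Eq.~(\ref{wall}), so its energy is at least $\sigma\rho_0^{3/2}$. $\square$

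By Lemma 1, $\int U\le C\epsilon$. Hence $f_j\to\sqrt\rho\,1_{D_j}$ in $L^2$ with weight $1+r^2$. Moreover, $e(y)\to\sigma\rho_0^{3/2}$ for almost every $y$. For such $y\in(-Y,Y)$, the pairs just constructed form a minimizing sequence for Eq.~(\ref{wall}).

Center these pairs at a point where their two entries agree. The local limit then has finite energy and is not constant. It must run from $(0,1)$ to $(1,0)$, since otherwise a further full transition would be needed and the energy would exceed $\sigma$. The limit is therefore $w$, and no energy is lost in passing to it. So there are points $x_\epsilon(y)\to0$ such that
\begin{equation}\label{slice}
f(x_\epsilon+\epsilon\xi/\sqrt{\rho_0},\,y)\to\sqrt{\rho_0}\,w(\xi)\quad\mbox{in }H^1_{\rm loc}.
\end{equation}
The part of $e(y)$ coming from $|x-x_\epsilon|>M\epsilon$ vanishes when $\epsilon\to0$ and then $M\to\infty$.

By Eq.~(\ref{bounds}), a fixed deviation from both pure states costs a fixed line energy. For large $M$, $f$ is therefore uniformly close to $(\sqrt\rho,0)$ on $[x_\epsilon+M\epsilon,a]$ and to $(0,\sqrt\rho)$ on $[-a,x_\epsilon-M\epsilon]$.

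\textit{Structure on the healing scale.-} Let $z_\epsilon\to z\in D$. By elliptic estimates, $\psi(z_\epsilon+\epsilon\mathbf x')$ converges in $C^1_{\rm loc}$ to a bounded solution of
\[
\Delta\Psi_j=V_j\Psi_j,
\]
with $p_j$ frozen at $z$. We call $\Psi$ a local limit and write $|\Psi|=(|\Psi_1|,|\Psi_2|)$.

Let $\mathcal E=\limsup(E_0[f]-E_*)$, which is finite by Lemma 1. No compactly supported change of $|\Psi|$ can lower $\int(|\nabla|\Psi||^2+U)$ by more than $\mathcal E$. Indeed, the same change can be made in $f$, where it alters the coupling term only by $O(\epsilon)$.

\medskip
\noindent{\bf Lemma 2.} {\it If $z\in D_2$, or if $z\in\Gamma$ and $\Psi_1\equiv0$, then $\Psi=(0,\sqrt{\rho(z)}\,e^{i\alpha})$ for a constant $\alpha$. The same holds with the components interchanged.}

{\it Proof.} In both cases $U$ is bounded above and below by multiples of the squared distance from $|\Psi|$ to $(0,\sqrt{\rho(z)})$. Let $H(L)$ be the energy of $|\Psi|$ in the disk of radius $L$. Replace $|\Psi|$ by that constant pair in this disk, and interpolate linearly out to radius $L+1$. The comparison gives
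\[
H(L)\le C[H(L+1)-H(L)]+\mathcal E .
\]
If $H-\mathcal E$ were ever positive, it would grow exponentially, whereas $H\le CL^2$. So $H\le\mathcal E$.

Since also $\int|\mathbf b_j|^2\le C$, the solution $\Psi$ has finite energy. The Pohozaev identity in the plane gives $\int U=0$. Thus $\Psi_1=0$ and $|\Psi_2|^2=\rho(z)$, and $\Psi_2$ is bounded and harmonic, hence constant. $\square$
\medskip

Consequently, on compact subsets of $D_j$ we have $f_j\to\sqrt\rho$ and $f_k\to0$ uniformly. As $D_j$ is convex, we can write $\psi_j=f_je^{i\vartheta_j}$ there with a single-valued phase. After subtracting multiples of $2\pi$, Lemma 1 shows that $\vartheta_j$ converges weakly in $H^1_{\rm loc}(D_j)$ to some $\theta_j$. In addition, $\mathbf b_j\rightharpoonup\sqrt\rho\,\nabla\theta_j$ in $L^2(D_j)$.

\textit{The wall as a Josephson junction.-} We prove Theorem 1(i) by matching a lower and an upper bound.

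For the lower bound, the first term of $P$ is handled by weak lower semicontinuity, since $f_j\mathbf A$ converges strongly in $L^2$. For the second term, let $\mathcal J_\epsilon(y)\ge0$ be its contribution from the line at height $y$, and let $T_\epsilon(y)=\sum_j\int|\mathbf b_j|^2dx$.

For almost every $y$, Eq.~(\ref{slice}) holds and $\vartheta_j(\cdot,y)\to\theta_j(\cdot,y)$ in $L^2_{\rm loc}$. On such a line $f_1\ge c(M)>0$ on $[x_\epsilon-M\epsilon,a]$. If $T_\epsilon(y)$ is bounded, the phase of $\psi_1$ is uniformly H\"older continuous on this interval. It therefore converges uniformly to $\theta_1(x,y)$, understood as $\theta_1(0,y)$ for $x\le0$. The same applies to $\psi_2$ on $[-a,x_\epsilon+M\epsilon]$.

The relative phase inside the wall thus tends to $\varphi(y)$. Using Eq.~(\ref{slice}) and letting $M\to\infty$, we find, for every $\tau>0$,
\[
\liminf\,(\mathcal J_\epsilon+\tau T_\epsilon)\ge4\lambda c_\gamma\sqrt{\rho_0}\,(1-\cos\varphi).
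\]
Fatou's lemma, followed by $\tau\to0$, gives
\begin{equation}\label{liminf}
\liminf P[\psi]\ge F[\theta].
\end{equation}

For the upper bound we need the overlap of the two components at rest, including their tails. Let $q=(\gamma-1)\rho+4a|x|$. We claim that, for $\zeta\in C_c^\infty(D)$,
\begin{equation}\label{overlap}
\frac1\epsilon\int\eta_1\eta_2\,\zeta\ \to\ c_\gamma\int_\Gamma\sqrt{\rho_0}\,\zeta\,dy+2\lambda\int\frac{\rho\,\zeta}{q}.
\end{equation}
With $n=\eta_1^2+\eta_2^2$, Eq.~(\ref{gpe}) gives the exact identity, valid in $D$,
\[
q\,\eta_1\eta_2=\epsilon^2\Delta(\eta_1\eta_2)+2\lambda\epsilon n-\Xi,\qquad
\Xi=2\epsilon^2\nabla\eta_1\cdot\nabla\eta_2+(1+\gamma)(n-\rho)\eta_1\eta_2 .
\]
Multiply it by $\zeta/(\epsilon q)$ and integrate. After one integration by parts, the Laplacian term is $O(\epsilon\|\nabla\eta\|_2)=O(\epsilon^{1/2})$. The term with $n$ gives the last integral in Eq.~(\ref{overlap}).

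In $\Xi$, the $y$ derivatives are negligible by Eq.~(\ref{lines}). The rest of $\Xi/\epsilon$ is bounded by a multiple of the integrand of $e(y)$, and $e$ converges in $L^1$. We may therefore pass to the limit line by line, using Eq.~(\ref{slice}). The profile satisfies
\[
\int\left[2u'v'+(1+\gamma)(u^2+v^2-1)uv\right]d\xi=-(\gamma-1)c_\gamma ,
\]
as follows from $\int(uv)''d\xi=0$ and its equations. Since $q=(\gamma-1)\rho_0$ on $\Gamma$, this proves Eq.~(\ref{overlap}).

The infimum of $F$ can be approached with restrictions to $D_j$ of functions $\tilde\theta_j\in C_c^\infty(D)$. To see this, first truncate the phases. Then multiply them by a logarithmic cutoff in $\rho$, whose cost tends to zero because $\rho$ vanishes linearly at the edge, and finally smooth them. Under these operations $\mathcal J$ converges by dominated convergence.

Given such $\tilde\theta_j$ and $\delta>0$, choose smooth compactly supported phases $\Theta_j$ as follows. For $|x|\le\delta$ set $\Theta_j=\tilde\theta_j$. For $x>\delta$ keep $\Theta_1=\tilde\theta_1$, and interpolate $\Theta_2$ so that it equals $\tilde\theta_1$ when $x\ge2\delta$. Proceed symmetrically for $x<-\delta$. The trial state $\eta_je^{i\Theta_j}$, of the type introduced in Ref.~\cite{LM}, has energy
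\[
E_*+\sum_j\int\eta_j^2\left(|\nabla\Theta_j|^2-2\mathbf A\cdot\nabla\Theta_j\right)
+\frac{4\lambda}{\epsilon}\int\eta_1\eta_2\left[1-\cos(\Theta_1-\Theta_2)\right].
\]
By Eq.~(\ref{overlap}), this equals $E_*+F[\tilde\theta]+O(\delta)+o(1)$. Hence $\limsup(E[\psi]-E_*)\le\inf F$.

Combine this with Eq.~(\ref{liminf}) and $E_0[f]\ge E_*$. It follows that $\theta$ minimizes $F$, that $E[\psi]-E_*\to F[\theta]$, and that $\mathcal E=0$. The norms of the $\mathbf b_j$ must also converge, so
\begin{equation}\label{strong}
\mathbf b_j\to\sqrt\rho\,\nabla\theta_j\,1_{D_j}\quad\mbox{strongly in }L^2 .
\end{equation}
This proves Theorem 1(i).

\textit{Vortex formation.-} The zeros lie where one component is very dilute, and the limit (\ref{strong}) does not resolve them. We control the dilute component with a maximum principle.

\medskip
\noindent{\bf Lemma 3.} {\it Fix $K,\kappa_0,c>0$ with $K\kappa_0>1$. There is $L$ such that the following holds for small $\epsilon$. Let $B$ be the disk of radius $h=K\epsilon\ln(1/\epsilon)$ about $z\in D$, and let $O\subset B$ be an open set containing $z$. Suppose that, for some angle $\alpha$:

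(1) $V_1\ge\kappa_0^2$ in $O$;

(2) $\mathrm{Re}(e^{-i\alpha}\psi_2)\ge c$ at the points of $O$ within $L\epsilon$ of $z$;

(3) $\mathrm{Re}(e^{-i\alpha}\psi_1)\ge c$ on $\partial O\setminus\partial B$.

\noindent Then $\mathrm{Re}[e^{-i\alpha}\psi_1(z)]>0$.}

{\it Proof.} Set $\tilde\psi_j=e^{-i\alpha-i\mathbf A(z)\cdot(\mathbf r-z)}\psi_j$. This change of gauge reduces the drift in $B$ to $\mathbf A-\mathbf A(z)=O(h)$. With $\mathcal L=-\epsilon^2\Delta+V_1$ and $X=\mathrm{Re}\,\tilde\psi_1$, Eqs.~(\ref{gpe}) and (\ref{bounds}) give
\[
\mathcal LX=2\lambda\epsilon\,\mathrm{Re}\,\tilde\psi_2+O(\epsilon h).
\]
So in $O$ we have $\mathcal LX\ge\lambda c\epsilon$ within $L\epsilon$ of $z$, and $\mathcal LX\ge-C\epsilon$ elsewhere.

Choose $\kappa\in(1/K,\kappa_0)$ and put $Z=\tau\epsilon[2-I_0(\kappa|\mathbf r-z|/\epsilon)]$, where $I_0$ is the modified Bessel function. Then
\[
\mathcal LZ\le\tau\epsilon\left[2\sup_BV_1-(\kappa_0^2-\kappa^2)I_0\right].
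\]
Take $\tau$ so small that $2\tau\sup_BV_1\le\lambda c$, and then take $L$ large. This gives $\mathcal LZ\le\mathcal LX$ throughout $O$.

On $\partial B$ we have $\epsilon I_0\to\infty$ because $\kappa K>1$, so $Z\le X$. On the rest of $\partial O$, $Z\le\tau\epsilon\le X$. The maximum principle yields $X(z)\ge Z(z)=\tau\epsilon>0$. $\square$
\medskip

On a compact subset of $D_2$, Lemma 2 supplies the hypotheses with $O=B$ and $\alpha=\arg\psi_2(z)$. The same holds in $D_1$ with the components interchanged. Therefore
\begin{equation}\label{locked}
\mathrm{Re}(\bar\psi_1\psi_2)>0\quad\mbox{on compact subsets of }D_1\cup D_2,
\end{equation}
which proves Theorem 1(ii).

For part (iii) we need to control thin strips as well as lines. Let $\ell=\epsilon\ln^2(1/\epsilon)$. Lemma 1 gives $\int|\partial_y\psi|^2\le C\epsilon^{-9/10}$. By Fubini's theorem, almost every $y$ satisfies, along a subsequence,
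\[
\int_{|y'-y|<\ell}\int|\partial_y\psi|^2\,dx\,dy'\le\ell\,\epsilon^{-19/20}.
\]
For $|y'-y|<\ell$ it follows that
\[
\int|\psi(x,y')-\psi(x,y)|^2dx\le\ell^2\epsilon^{-19/20}=o(\epsilon).
\]
In view of Eq.~(\ref{bounds}), this implies
\begin{equation}\label{strip}
\psi(x,y')-\psi(x,y)\to0\quad\mbox{uniformly for }|x|\le a,\ |y'-y|<\ell .
\end{equation}
By Eq.~(\ref{strong}), $T_\epsilon(y)$ is bounded for almost every $y$. The uniform convergence of the phases established above therefore holds on almost every line.

Take such a line on which $m(y)$ is defined, and put
\[
\alpha=\theta_1(0,y)-\tfrac12[\varphi(y)-2\pi m(y)].
\]
Both $\theta_1(0,y)$ and $\theta_2(0,y)+2\pi m(y)$ differ from $\alpha$ by less than $\pi/2$. Fix $\beta$ small and $M$ large. By Eq.~(\ref{strip}), throughout the strip we have
\[
\begin{array}{ll}
\mathrm{Re}(e^{-i\alpha}\psi_1)\ge c&\mbox{for }x_\epsilon-M\epsilon\le x\le2\beta,\\
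\mathrm{Re}(e^{-i\alpha}\psi_2)\ge c\ \mbox{ and }\ V_1\ge(\gamma-1)\rho_0/2
&\mbox{for }-2\beta\le x\le x_\epsilon-M\epsilon .
\end{array}
\]
Apply Lemma 3 at each point of the line with $-\beta\le x<x_\epsilon-M\epsilon$, taking $O=B\cap\{x<x_\epsilon-M\epsilon\}$. We obtain $\mathrm{Re}(e^{-i\alpha}\psi_1)>0$ on the whole segment $|x|\le\beta$. By symmetry the same is true of $\psi_2$.

Now follow the argument of $\psi_1$ leftwards along this segment, starting from $\vartheta_1(\beta,y)$. It stays within $\pi/2$ of $\alpha$, and so it arrives at
\[
\vartheta_2(-\beta,y)+2\pi m(y)+\arg(\psi_1/\psi_2).
\]
The last term lies in $(-\pi/2,\pi/2)$ by Eq.~(\ref{locked}). On the right side of the rectangle a continuous argument of $\psi_1$ is $\vartheta_1$. On the left side it is $\vartheta_2+\arg(\psi_1/\psi_2)$. The four increments therefore add up to $2\pi[m(y_2)-m(y_1)]$.

The ratio $\psi_1/\psi_2$ is never a negative real number on the contour, so $\psi_2$ has the same winding number. By (ii) the result does not depend on $\beta$. This proves (iii).

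For part (iv), consider a local limit at a point of $\Gamma$ with $\Psi_1(0)=0$. Since $\mathcal E=0$, the pair $|\Psi|$ is an exact minimizer and solves the real equations. The strong maximum principle gives $\Psi_1\equiv0$, and Lemma 2 gives the first assertion.

Suppose next that $f_1\to0$ uniformly on the disk $B$ of radius $K\epsilon\ln(1/\epsilon)$ about $z_\epsilon$. The same reasoning then applies at every point of $B$, so $V_1\to(\gamma-1)\rho(z)$ uniformly there. Lemma 3, with $O=B$ and $\alpha=\arg\psi_2(z_\epsilon)$, gives $\psi_1(z_\epsilon)\ne0$. This contradiction completes the proof of Theorem 1.

\textit{The vortex chain.-} We turn to Theorem 2. Write $\theta_j=\pm a\omega y+\chi_j$. The fields $(-y,x\mp a)$ are divergence free and tangent to the level lines of $\rho$ in $D_j$. An integration by parts gives, up to a constant,
\[
F=Q[\chi]-2\omega\Lambda[\chi]+\mathcal J,\qquad
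Q[\chi]=\sum_j\int_{D_j}\rho|\nabla\chi_j|^2,\qquad
\Lambda[\chi]=\int_\Gamma\rho_0\,y\,(\chi_1-\chi_2)\,dy ,
\]
and shows that $|\Lambda|\le CQ^{1/2}$.

Let $\chi^0$ minimize $Q-2\Lambda$. It is unique up to constants, and we take it odd in $y$. Replacing $\chi^0_j$ by $\pm\,\mathrm{sgn}(y)|\chi^0_j|$ does not increase $Q-2\Lambda$. Therefore
\[
s(y)=2ay+\chi^0_1(0,y)-\chi^0_2(0,y)
\]
is odd and satisfies $s(y)\ge2ay$ for $y>0$.

Up to a constant, $F=Q[\chi-\omega\chi^0]+\mathcal J$. Compare the minimizer with $\omega\chi^0$ plus a constant relative phase, and average over that phase. This gives
\begin{equation}\label{Jbar}
Q[\chi-\omega\chi^0]\le\bar{\mathcal J},\qquad
\bar{\mathcal J}=4\lambda c_\gamma\int_\Gamma\sqrt{\rho_0}\,dy=2\pi\lambda c_\gamma Y^2 .
\end{equation}
By Eq.~(\ref{jos}), $\chi-\omega\chi^0$ solves a homogeneous elliptic equation with Neumann data $O(\lambda)$. Its oscillation on compact subsets of $D_j\cup\Gamma$ is therefore $O(\sqrt\lambda+\lambda)$, whatever the value of $\omega$. This proves (b).

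The same comparison shows that $\mathcal J$ is no larger than its value at any jump of the form $\omega s+\alpha'$. Divide by $\lambda$ and let $\lambda\to0$. Every limit of $\alpha$ must then maximize
\[
\int_\Gamma\sqrt{\rho_0}\cos(\omega s+\alpha)\,dy=\Phi\cos\alpha ,
\]
which proves (c).

For (a), let $\nu=\int_\Gamma\rho_0y^2dy=4Y^5/15$ and $Q_0=Q[\chi^0]=\sup\Lambda^2/Q$. The choice $\chi_j=\pm y$ gives $Q_0\ge Q_1$, where $Q_1=4\nu^2/\mathcal N$. The speed in Eq.~(\ref{speeds}) is $\omega_\lambda=(\bar{\mathcal J}/Q_1)^{1/2}$. For $\omega\ge\omega_\lambda$, Eq.~(\ref{Jbar}) and the Cauchy-Schwarz inequality yield
\[
\int_\Gamma\rho_0\,y\,\varphi\,dy=2a\nu\omega+\Lambda[\chi]
\ \ge\ 2a\nu\omega+\omega Q_0-\sqrt{Q_0\bar{\mathcal J}}
\ \ge\ (2a\nu+Q_1)(\omega-\omega_\lambda).
\]
The left side is at most $\frac14Y^4\sup_{0<y<Y}[\varphi(y)-\varphi(-y)]$. Hence
\begin{equation}
\sup_{0<y<Y}\,[\varphi(y)-\varphi(-y)]\ \ge\ 2\pi\,\frac{\omega-\omega_\lambda}{\omega_0}.
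\end{equation}

If the right side exceeds $2\pi N$, the continuity of $\varphi$ provides $N$ nonoverlapping intervals, across each of which $m$ increases by one. By Theorem 1 each interval carries a split vortex. Every sequence of ground states has a subsequence with this property, so it holds for all ground states once $R$ is large. This proves (a).

Finally, $F[\theta]\le F[0]=0$ implies $Q[\theta]+\mathcal J\le C\omega^2$. With the H\"older bound from Eq.~(\ref{jos}), $\varphi\to0$ modulo $2\pi$, locally uniformly, as $\omega\to0$. This proves (d).

Parts (b) and (c) are the counterparts of the linear phase law and the Fraunhofer pattern of a thin-film junction \cite{films}. At weak coupling a split vortex occupies the center of the wall when $\Phi<0$, and the whole chain shifts by half a period whenever $\Phi$ changes sign.

\textit{Range of validity.-} The theorems hold for every $\gamma>1$, $0<a<1$ and $\lambda>0$, but they are asymptotic in $R$, and we have not estimated how large $R$ must be. Our setting combines the two mechanisms of separation used in Ref.~\cite{split}. It does not literally include their scenario A, where $\gamma$ is slightly below one, or their scenario B, where $a=0$.

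The speeds in Eq.~(\ref{speeds}) are sufficient and are not claimed to be optimal. The winding numbers in Theorem 1 are net charges, so they do not exclude additional vortex-antivortex pairs next to the wall. For the depth of the cores, measured in healing lengths, we have proved divergence and a logarithmic upper bound, but not a matching lower bound.

\end{document}
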